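# A regression algorithm for quantum annealers with optimal scaling in the number of qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a regression algorithm whose prediction is a linear readout of one run of a quantum annealer, and we determine how its error scales with the number $N$ of logical qubits. For regression functions of smoothness $s$ in $D$ variables, its mean squared error after training on $n$ samples is $O\big((N^2\log N)^{-2s/D}+n^{-2s/(2s+D)}\big)$. Training is a convex problem, the couplings have $O(\log N)$ bits, and the annealing time is polynomial. No linear readout of Ising ground states or Boltzmann samples has a better rate, even with arbitrary real couplings. If a transverse field is kept on and precision is unrestricted, the optimal qubit term becomes $N^{-6s/D}$. In contrast, the sparse coding regression proposed by Nguyen, Kenyon and Yoon for lattice QCD loses all predictive power as $N\to\infty$ when its dictionary is trained optimally. All results are analytic.

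## 1 Introduction

A quantum annealer can serve as a regression model if the input $x\in\mathbb R^D$ is written into its biases. The device minimizes

$$E(a;x)=\sum_{i<j}J_{ij}a_ia_j+\sum_i(b_i+B_i\cdot x)\,a_i,\qquad a\in\{0,1\}^N, \tag{1}$$

and the prediction is the linear readout $F(x)=w_0+w\cdot a$.

Nguyen, Kenyon and Yoon [1] obtained such a model from binary sparse coding. They train a dictionary $\phi$, with $N$ columns of norm at most one, to minimize the average of

$$V_\phi(z)=\min_{a\in\{0,1\}^N}\Big[\tfrac12\|z-\phi a\|^2+\lambda\|a\|_0\Big] \tag{2}$$

over the standardized data $z=(x,y)$. To predict $y$, they reconstruct $(x,0)$ and read off the last component, a procedure called inpainting. On lattice QCD data, the ratio $Q=\sigma(y-F)/\sigma(y)$ of standard deviations fell from 0.41 at $N=20$ to 0.254 at $N=64$. They extrapolated it exponentially to about 0.2 and noted that the scaling had no theoretical explanation. A later report [2] identifies the qubit count as the factor limiting the accuracy.

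Other Ising regression models read out the ground-state energy [3,4]. Ground states with enough auxiliary spins are also known to represent any Boolean function [5,6]. We know of no optimal error rate for any of these models.

In this paper we give an algorithm with the optimal rate. The table lists the root-mean-square distance to the regression function, with unlimited data, in the worst case over functions of smoothness $s$.

| Model with $N$ logical qubits | Error | Theorem |
|---|---|---|
| Inpainting [1], optimally trained | does not converge, $Q\to1$ | 4 |
| Any dictionary with $b$-bit entries | $\Omega\big((N\min\{b,N\})^{-s/D}\big)$ | 3 |
| Ising ground state | $\Theta\big((N^2\log N)^{-s/D}\big)$ | 1, 3 |
| Transverse-field ground state | $\Theta\big(N^{-3s/D}\big)$ | 2, 3 |

The constructions use several known ideas:

- the multiscale coding of smooth functions of Kolmogorov and Tikhomirov [7];
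- the optimal storage of tables in threshold circuits, due to Nechiporuk and Lupanov [8], with a permutation device of the kind used by Maass [9];
- the simulation of threshold circuits by an energy function, due to Gupta and Maass [10].

Rates for feedforward ReLU and Heaviside networks are given in [11,12]. Their lower bounds do not cover Eq. (1), whose minimization is NP-hard in general. Ours adapt Chow's argument for threshold functions [13] and the counting method of Maiorov and Ratsaby [14]. The gain from a transverse field is analogous to the gain from continuous activations found by Koiran and Sontag [15].

The algorithm is described in Section 2. Section 3 proves its optimality, analyzes inpainting, and discusses lattice QCD.

## 2 Regression algorithm using a quantum annealer

### 2.1 Regression model

Consider $n$ independent samples of $(x,y)$. The input $x\in[0,1)^D$ has an arbitrary law $P$, and

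$$y=f(x)+\varepsilon,\qquad \mathbb E[\varepsilon|x]=0,\qquad \mathbb E[\varepsilon^2|x]\le1 .$$

Fix $s>0$ and put $q=\lceil s\rceil-1$. We assume that $f$ lies in the Hölder ball $\mathcal H^s$: its derivatives of order at most $q$ are bounded by 1, and those of order $q$ are $(s-q)$-Hölder with constant 1. Constants $c$, $C$ and implied constants depend only on $s$ and $D$.

In Eq. (1) we allow $x$ to be replaced by its truncation $\tilde x=2^{-p}\lfloor2^px\rfloor$ to $p\le\infty$ binary digits.

**Pre-training**

1. Choose a finest level $L\ge1$, and put $\kappa=\lceil L/4\rceil$ and $p=\kappa\lceil4\max\{s,1\}\rceil$. At level $j\le L$, the input lies in the cell $k_j=\lfloor2^j\tilde x\rfloor$ and has local coordinates $\xi_j=2^j\tilde x-k_j$. Define
$$g_\gamma(x)=\sum_{j=0}^L\sum_{|\alpha|\le q}\gamma_{j,k_j,\alpha}\,\xi_j^\alpha,\qquad|\gamma_{j,k,\alpha}|\le A2^{-js}, \tag{3}$$
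where the constant $A=A(s,D)$ is fixed in Lemma 1.

**Training**

2. Minimize the squared training error of $g_\gamma$ over the box in Eq. (3). This is a convex quadratic program.
3. Put $\beta_j=\lceil(s+1)(L-j)\rceil+1$ and $\delta_j=2A\,2^{-js-\beta_j}$. Round each level-$j$ coefficient to the nearest number $-A2^{-js}+\delta_ju$ with $u\in\{0,\dots,2^{\beta_j}-1\}$. Call the resulting function $F$.
4. Write the bits of these integers into the couplings, as described in Section 2.2.

**Prediction**

5. Set the biases from $\tilde x$, anneal, and measure $a$.
6. Return $w_0+w\cdot a$, which equals $F(x)$ in the ground state.

**Lemma 1.** For a suitable $A$, we have $\mathbb E\|F-f\|_P^2\le C(2^{-2Ls}+2^{LD}/n)$.

*Proof.* On each level-$j$ cell, let $T_j$ be the degree-$q$ Taylor polynomial of $f$ at the lower corner, and put $T_{-1}=0$. Then $|f-T_j|\le C2^{-js}$. So $T_j-T_{j-1}$ is, on each level-$j$ cell, a polynomial in the local coordinates bounded by $C2^{-js}$. By equivalence of norms, its coefficients are at most $A2^{-js}$ for some $A$. Thus $g^*(x)=T_L(\tilde x)$ has the form (3). Since $p\ge L\max\{s,1\}$, it satisfies $\|g^*-f\|_\infty\le C2^{-Ls}$.

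Let $\hat g$ be the result of step 2. Let $\|\cdot\|_n$ be the empirical norm, and $\Pi$ the empirical projection onto the span of the functions (3). This span has dimension at most $C2^{LD}$. Convexity of the box gives $\|\hat g-g^*\|_n^2\le\langle y-g^*,\hat g-g^*\rangle_n$, and hence

$$\|\hat g-g^*\|_n\le\|f-g^*\|_n+\|\Pi\varepsilon\|_n,\qquad\mathbb E\|\Pi\varepsilon\|_n^2\le C2^{LD}/n .$$

Because $\delta_j\le A2^{-Ls-(L-j)}$, rounding changes $\hat g$ by at most $C2^{-Ls}$ everywhere. This proves the bound in the empirical norm.

The rounded functions form a class $\mathcal F$ with $\ln|\mathcal F|\le C\sum_j2^{jD}\beta_j\le C2^{LD}$. They satisfy $(g-f)^2\le C_1$ for a constant $C_1$. The inequality $e^{-t}\le1-t/2$ on $[0,1]$ gives, for each $g\in\mathcal F$,

$$\mathbb E\exp\Big[\frac n{C_1}\Big(\tfrac12\|g-f\|_P^2-\|g-f\|_n^2\Big)\Big]\le1 .$$

Summing over $\mathcal F$ and applying Jensen's inequality, we get

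$$\tfrac12\mathbb E\|F-f\|_P^2\le\mathbb E\|F-f\|_n^2+C_1\ln|\mathcal F|/n .\qquad\square$$

### 2.2 Mapping onto a quantum annealer

We first evaluate $F$ by a layered circuit whose inputs are the integers $2^p\tilde x_d$. Call a quantity *available* if it is an integer affine form in the inputs and the gates already placed. A gate outputs the indicator $[\,\cdot\ge0\,]$ of an available quantity.

If an integer $u\in\{0,\dots,K-1\}$ is available, its *thermometer* is the set of gates $[u\ge t]$ for $1\le t<K$. The thermometer makes every integer function of $u$ available, because

$$h(u)=h(0)+\sum_t\big(h(t)-h(t-1)\big)[u\ge t].$$

**Lemma 2.** Any Boolean function of $m$ available bits can be made available with four more layers and $O\big(\sqrt{2^m/(m+1)}\big)$ gates.

*Proof.* Take the least $k\ge2$ with $2k+\lfloor\log_2k\rfloor\ge m$, and put $K=2^k$. Then $K^2=O(2^m/(m+1))$. Split the address, padded with zeros, into integers $u,v<K$ and $l<k$. The function is then bit $l$ of some word $T(u,v)\in\{0,\dots,K-1\}$.

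For each $u$, sort the values of $v$ by increasing $T(u,v)$. Let $\pi_u(i)$ be the value in position $i=0,\dots,K-1$, and let $R_u(t)=\#\{v:T(u,v)<t\}$. The four layers are as follows.

1. Place the thermometers of $u$ and $l$.
2. Place $g_i=[v\ge\pi_u(i)]$ and $g_i'=[v\ge\pi_u(i)+1]$. The position of $v$ is then $\rho=\sum_ii\,(g_i-g_i')$.
3. Place $[\rho\ge R_u(t)]$ for $1\le t<K$. These gates equal $[T(u,v)\ge t]$, so they form the thermometer of $T(u,v)$.
4. Place $[\mathrm{bit}_i(T)+[l=i]\ge2]$ for $i<k$. Their sum is the required bit.

At most $6K$ gates are used. $\square$

**Lemma 3.** $F$ is an affine function of the gates of a circuit with $O(1)$ layers, at most $C_0\sqrt{2^{LD}/L}$ gates, and integer coefficients of size $2^{O(L)}$. Here $C_0$ is a constant.

*Proof.* We extract the digits of each input in blocks of $\kappa$, starting from the top. Subtract the blocks already found, and call the remainder $\rho$. If $e$ digits lie below the next block, the gates $[\rho\ge t2^e]$ with $1\le t<2^\kappa$ form the thermometer of that block. All digits become available after $p/\kappa=O(1)$ layers and $O(2^{L/4})$ gates.

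Each bit of $\gamma_{j,k_j,\alpha}$ is a Boolean function of $jD$ digits. We apply Lemma 2 to all these bits in parallel. Since $(L+1)/(jD+1)\le L-j+1$, the number of gates is

$$C\sum_{j=0}^L(L-j+1)\sqrt{\frac{2^{jD}}{jD+1}}\le C\sqrt{\frac{2^{LD}}L}\,\sum_{i\ge0}(i+1)^{3/2}\,2^{-iD/2}.$$

Finally, each $\xi_j$ is linear in the digits. Expanding Eq. (3) therefore writes $F$ as an affine combination of $O(L^{q+2})$ products of available bits. Each product is one gate in a last layer.

Every affine form above arises from a bounded number of substitutions with coefficients of size $2^{O(L)}$. $\square$

We now assign one qubit to each gate. Suppose that there are at most $N$ gates in $\Lambda$ nonempty layers. Write gate $i$ as $[z_i>0]$, where $z_i$ is twice its affine form plus one, so that $|z_i|\ge1$. Let $W$ bound $|z_i|$ over all inputs and all qubit configurations. Define

$$E=\sum_{\ell=1}^\Lambda E_\ell,\qquad E_\ell=-M_\ell\sum_{i\in\text{layer }\ell}(2a_i-1)z_i, \tag{4}$$

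where $M_\ell=R^{\Lambda-\ell}$ and $R=(8N^2W)^2$. Up to a term independent of $a$, this energy has the form (1).

**Lemma 4.** For every input, the vector $a^*$ of gate values is the only local minimum of $E$ under single flips. For every $\Gamma\ge0$, the spectral gap of $H=E-\Gamma\sum_i\sigma_i^x$ is at least $g=\max\{1,\Gamma\}$.

*Proof.* Suppose that $a$ first differs from $a^*$ in layer $\ell$. Each wrong gate in that layer costs at least $2M_\ell$. The later layers can return at most $2NWM_\ell/R\le M_\ell$. Flipping a wrong gate of layer $\ell$ therefore lowers $E$, and

$$\sum_{\ell''\le\ell'}\big(E_{\ell''}(a)-E_{\ell''}(a^*)\big)\ge M_\ell\qquad\text{for all }\ell'\ge\ell. \tag{5}$$

For the gap, let $\ell$ be the first layer with $M_\ell\le\Gamma\sqrt R$, or let $\ell=\Lambda$ if there is none. Split the Hilbert space into sector 0, where all layers before $\ell$ agree with $a^*$, and its complement, sector 1.

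The diagonal block $H_{00}$ is the sum of a constant, single-qubit terms, and $\sum_{\ell'>\ell}E_{\ell'}$. A qubit in layer $\ell$ has gap $2(M_\ell^2z_i^2+\Gamma^2)^{1/2}\ge2g$. If later layers exist, then $\Gamma\ge\sqrt R$. Their qubits then have gap $2\Gamma=2g$, and their total energy has norm at most $NW\Gamma/\sqrt R\le g/8$. By Weyl's inequality, $H_{00}$ has gap at least $7g/4$. This settles the case $\ell=1$.

For $\ell>1$, put $U=M_{\ell-1}/\sqrt R$. Then $U\ge g$ and $U\ge M_\ell$. Let $E^*$ be the energy of the layers before $\ell$ at $a^*$. All remaining terms of $H$ have total norm at most $2NWU$. By Eq. (5),

$$H_{00}\le E^*+2NWU,\qquad H_{11}\ge E^*+(8N^2W-2NW)U .$$

The off-diagonal block has norm at most $N\Gamma$. For vectors $\psi_0,\psi_1$ in the two sectors,

$$2N\Gamma\|\psi_0\|\|\psi_1\|\le\tfrac g2\|\psi_0\|^2+2N^2U\|\psi_1\|^2 .$$

It follows that

$$H\ge(H_{00}-g/2)\oplus(H_{11}-2N^2U).$$

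The second block is at least $E^*+4N^2WU$, so it lies above the whole spectrum of the first. Hence the second eigenvalue of $H$ is at least that of $H_{00}$ minus $g/2$. The lowest eigenvalue of $H$ is at most that of $H_{00}$. The gap is thus at least $5g/4$. $\square$

**Theorem 1.** For all sufficiently large $N$ and all $n\ge1$, there is a choice of $L$ for which the algorithm uses at most $N$ qubits, has integer coefficients of size at most $N^C$ in Eq. (1), and satisfies

$$\mathbb E\|F-f\|_P^2\le C\Big[(N^2\log N)^{-2s/D}+n^{-2s/(2s+D)}\Big]$$

for every $P$ and every $f\in\mathcal H^s$. For every input, the annealing Hamiltonian $\tau E-(1-\tau)\sum_i\sigma_i^x$ has gap at least $1/2$ for all $\tau\in[0,1]$.

*Proof.* Take the largest $L$ with $C_0\sqrt{2^{LD}/L}\le N$ and $2^{L-1}\le n^{1/(2s+D)}$. If $L+1$ violates the first condition, then $2^{LD}\ge cN^2\log N$. If it violates the second, then $2^L>n^{1/(2s+D)}$. In both cases Lemma 1 gives the error bound.

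Since $L=O(\log N)$ and $\Lambda=O(1)$, the coefficients in Eq. (4) are polynomial in $N$. Lemma 4 with $\Gamma=(1-\tau)/\tau$ gives a gap of at least $\max\{\tau,1-\tau\}$ for $\tau>0$. At $\tau=0$ the gap is 2. $\square$

For a linear schedule of duration $T$ with gap at least $1/2$, the adiabatic theorem [16] bounds the amplitude outside the ground state by $O\big((\|\partial_\tau H\|+\|\partial_\tau H\|^2)/T\big)$. An annealing time $N^C/\sqrt\eta$ therefore returns $F(x)$ with probability at least $1-\eta$.

### 2.3 Regression with a nonzero transverse field

We next measure the ground state of

$$H=E(a;x)-\sum_i\Gamma_i\sigma^x_i, \tag{6}$$

where the $\Gamma_i$ are adjustable and need not vanish. A qubit in a strong transverse field responds continuously to its bias. This allows a register to read many digits of a single coupling.

**Theorem 2.** For all sufficiently large $N$, steps 1–3 can be implemented by a Hamiltonian (6) on at most $N$ qubits, with a unique ground state and $O(N)$-bit coefficients. One measurement gives $F(x)$ with certainty, and

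$$\mathbb E\|F-f\|_P^2\le C\Big[N^{-6s/D}+n^{-2s/(2s+D)}\Big].$$

*Proof.* We replace Lemma 2 by a table that uses $O(2^{m/3})$ qubits. Put $K=2^{\lceil m/3\rceil}$ and split the address into $u,v,l<K$. The function is bit $l$ of a word $T(u,v)\in\{0,\dots,2^K-1\}$. Place the thermometers of $u$, $v$ and $l$.

Add a register $t=\sum_{i<K}2^it_i$ and $K$ *mediator* qubits with binary variables $e_i$. Only the mediators have a transverse field. With $\Gamma=2^{2K+3}$ and $Y=16K\Gamma^3$, define

$$H_{\rm tab}=2t^2-2\Gamma t+2\Gamma\sum_{i<K}\big(2h_ie_i-\Gamma\sigma_i^x\big),\qquad h_i=T(u,i)+t+Y[v\ne i].$$

Each $h_i$ is affine in the thermometer and register qubits, so $H_{\rm tab}$ has the form (6).

All qubits other than the mediators are conserved. Once they are fixed, the mediators decouple. Mediator $i$ has a unique ground state, which contributes

$$2\Gamma\Big(h_i-\sqrt{h_i^2+\Gamma^2}\Big).$$

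Assume that the thermometers are correct, and write $T=T(u,v)$.

- Each mediator with $i\ne v$ has $h_i\ge Y$, so its contribution lies in $[-\Gamma^3/Y,0]$. Their sum lies in $[-1/16,0]$.
- For $i=v$, we have $h_v=T+t\le2^{K+1}$. Use $1+r/2-r^2/8\le\sqrt{1+r}\le1+r/2$ for $r\ge0$. The contribution is $2\Gamma h_v-2\Gamma^2-h_v^2$ plus an error between $0$ and $h_v^4/(4\Gamma^2)\le1/16$.

The effective energy of the register is therefore

$$(t-T)^2+\big(2\Gamma T-2\Gamma^2-2T^2\big)+\mathrm{err}(t),\qquad|\mathrm{err}(t)|\le1/16 .$$

Thus $4H_{\rm tab}$ charges at least 2 for any $t\ne T$. Its effective energy has size $2^{O(K)}$ in every configuration, including those with wrong thermometers. A further layer selects bit $l$ of $t$, as in Lemma 2.

Insert the blocks $4H_{\rm tab}$ as one layer of Eq. (4), multiplied by its $M_\ell$, and take $W=2^{O(N)}$. The argument for Eq. (5) applies to the effective energy. So the ground state is unique, and every conserved qubit has its correct value. The readout involves only these qubits.

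The count in Lemma 3 becomes

$$O\Big(2^{L/4}+L^{q+2}+\sum_j(L-j+1)2^{jD/3}\Big)=O(2^{LD/3}).$$

Choose the largest $L$ that fits in $N$ qubits and satisfies $2^{L-1}\le n^{1/(2s+D)}$, and apply Lemma 1. $\square$

## 3 Scaling of the prediction error

### 3.1 Method

For the lower bounds, let $P$ be uniform. We represent the randomness of a device by a variable $\omega$ whose law does not depend on the model parameters. The expected error depends only on the output law at each input, so we may use the same $\omega$ for all inputs.

Let $M=2^\mu$ and $m=M^D$. For $\xi\in[0,1)^D$, consider the $m$ test points $(k+\xi)/M$ with $k\in\{0,\dots,M-1\}^D$.

**Lemma 5.** Suppose that, for each $\xi$ and $\omega$, the prediction vectors of a family of models on these points lie in a union $\mathcal V$ of at most $K$ subspaces of dimension at most $d$. If $4\ln K+2d\le m/2$, then there is an $f\in\mathcal H^s$ for which every model in the family has $\mathbb E\|F-f\|_P^2\ge cm^{-2s/D}$.

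*Proof.* Let $\zeta$ be uniform on $\{\pm1\}^m$, and let $G$ be a standard Gaussian vector. For an orthogonal projection $\Pi$ of rank at most $d$,

$$\mathbb E\,e^{\|\Pi\zeta\|^2/4}=\mathbb E\,e^{\zeta\cdot\Pi G/\sqrt2}\le\mathbb E\,e^{\|\Pi G\|^2/4}\le2^{d/2}.$$

Summing over the subspaces and using Jensen's inequality gives $\mathbb E\max\|\Pi\zeta\|^2\le4\ln K+2d$. Hence $\mathbb E_\zeta\operatorname{dist}^2(\zeta,\mathcal V)\ge m/2$.

Let $\vartheta\ne0$ be a smooth function supported in $(0,1)^D$. Scale it so that all functions

$$f_\zeta(x)=M^{-s}\sum_k\zeta_k\,\vartheta(Mx-k)$$

lie in $\mathcal H^s$; the scale can be chosen independently of $M$. Since $\mathcal V$ is invariant under multiplication by scalars, every model satisfies

$$\mathbb E_\omega\|F-f_\zeta\|_P^2\ge\frac{M^{-2s}}m\int\vartheta(\xi)^2\,\mathbb E_\omega\operatorname{dist}^2(\zeta,\mathcal V)\,d\xi .$$

The right side does not depend on the model. Its average over $\zeta$ is at least $\frac12M^{-2s}\int\vartheta^2$, so some $\zeta$ works. $\square$

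We also use two results from real algebraic geometry.

**(A)** [17] Any $S$ polynomials of degree at most $\Delta$ in $\nu$ variables divide $\mathbb R^\nu$ into at most $(10S\Delta)^\nu$ connected sets on which all their signs are constant.

**(B)** [18] Given $\chi,\varphi\in\mathbb R[\theta,\lambda]$ of degree at most $\Delta$, with $\lambda$ a single variable, there are $\Delta^{O(1)}$ polynomials in $\theta$ of degree $\Delta^{O(1)}$ with the following property. Over any connected set where their signs are constant, the real roots of $\chi$ (assumed monic in $\lambda$) form disjoint continuous graphs, and $\varphi$ has constant sign on each graph.

### 3.2 Results

**Theorem 3.** Let $N\ge2$. For each family below, there is an $f\in\mathcal H^s$ for which every member has $\mathbb E\|F-f\|_P^2\ge c\,\mathcal C^{-2s/D}$, with $\mathcal C$ as stated.

**(a) Ising models:** $\mathcal C=(N_c+N)\log(Nr)$. The energy (1) has arbitrary real coefficients, any $p$, and at most $N_c\le N^2$ couplers. Reads are uniformly random ground states, or Boltzmann samples at any temperature. The prediction averages $r$ independent readouts. The readout may be any linear combination of $1$, $a_i$, $a_i\tilde x_d$ and the coupled products $a_ia_j$, which includes the energy.

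**(b) Dictionaries:** $\mathcal C=N\min\{b,N\}$. The prediction is a linear readout of a minimizer of Eq. (2) at $z=(x,\bar y)$ or $z=x$, after a fixed standardization and with a fixed order for ties. The entries of $\phi$, $\lambda$ and $\bar y$ come from a fixed set of $2^b$ numbers, or are arbitrary reals ($b=\infty$).

**(c) Transverse-field models:** $\mathcal C=N^3$. The Hamiltonian (6) has arbitrary real coefficients and a unique ground state for every input. The prediction averages linear readouts of $r\le2^N$ independent measurements.

**(d) Any fixed device with $2^{O(N^2\log N)}$ settings,** followed by a linear readout of $N$ output bits: $\mathcal C=N^2\log N$.

*Proof.* We bound $K$ and $d$ in Lemma 5. Once all reads are fixed, the prediction vector is linear in the readout weights. It therefore suffices to count the possible arrays of reads.

On the test points, $M\tilde x=k^{(p)}+\xi'$, where $\xi'$ does not depend on $k$. Here $k^{(p)}=k$ if $p\ge\mu$. Otherwise $k^{(p)}$ is $k$ with its last $\mu-p$ digits set to zero. Absorbing $\xi'$ into the biases, we may take the inputs to be one of $\mu+1$ integer arrays.

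(a) Fix this array and the coupling graph, for which there are at most $(\mu+1)N^{2N_c}$ choices. Write $E=\theta\cdot\psi(a,k)$, where $\psi$ lists the monomials $a_ia_j$, $a_i$ and $a_ik^{(p)}_d$. It has $d-1=N_c+(D+1)N$ components, each an integer in $[0,M]$.

Read number $\rho$ can be generated by minimizing $\theta\cdot\psi(a,k)+\omega_\rho(a)$, with ties broken by a random order independent of $\theta$. For ground states, take $\omega_\rho=0$. For Boltzmann samples, absorb the temperature into $\theta$ and let the $-\omega_\rho(a)$ be independent standard Gumbel variables [19]. The two cases at most double $K$.

We claim that, given $\omega$, the whole array of reads $(a_{k\rho})$ is determined by

$$\Sigma=\sum_{k,\rho}\psi(a_{k\rho},k).$$

Suppose that $\theta$ and $\theta'$ give arrays $a$ and $a'$ with the same $\Sigma$. Summing the optimality inequalities for $\theta$ gives $\sum\omega_\rho(a_{k\rho})\le\sum\omega_\rho(a'_{k\rho})$. Those for $\theta'$ give the reverse inequality. Every individual inequality is therefore an equality. So $a_{k\rho}$ and $a'_{k\rho}$ are both minimizers for both parameter vectors, and the common tie order forces them to coincide. This proves the claim.

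The vector $\Sigma$ takes at most $(m^2r+1)^d$ values. Hence $\ln K\le Cd\ln(mrN)$, and Lemma 5 applies with $m$ of order $d\ln(Nr)$.

(b) Here $d=N+1$, and the energy has $\nu\le(D+1)N+2$ parameters. For $b$-bit entries, $\ln K\le b\nu$. For arbitrary entries, the reads are determined by the signs of at most $m4^N$ energy differences, each quadratic in the parameters. Then (A) gives $\ln K\le CN(N+\ln m)$. So $m$ of order $N\min\{b,N\}$ suffices.

(c) Order the $2^N$ configurations, and let $\Pi_a$ project onto those up to $a$. Generate a read by drawing $U$ uniformly from $[0,1]$ and returning the first $a$ with $\langle\Pi_a\rangle\ge U$. Let $\theta$ collect the $O(N^2)$ coefficients of $H$, and put

$$\chi=\det(\lambda-H),\qquad\varphi=\operatorname{Tr}\big[(\Pi_a-U)\operatorname{adj}(\lambda-H)\big].$$

Both are polynomials in $(\theta,\lambda)$ of degree at most $2^N$.

At the simple lowest eigenvalue $\lambda_0$, the adjugate equals $\partial_\lambda\chi(\lambda_0)$ times the ground-state projector. This factor is a product of $2^N-1$ negative numbers, so it is negative. The sign of $\varphi$ at the smallest root of $\chi$ therefore decides whether $\langle\Pi_a\rangle\ge U$.

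Apply (B) to all $mr2^N$ comparisons, and then apply (A). This gives $\ln K\le CN^2(N+\ln(mr))$ with $d=N+1$. So $m$ of order $N^3$ suffices.

(d) Generate the output from a uniform $U$ as in (c). Then $K$ is at most the number of settings, and $d=N+1$. $\square$

Parts (a) and (c) match the qubit terms of Theorems 1 and 2; in (a) this holds for any polynomial number of reads. The sample term is optimal for every estimator, by Stone's minimax bound $cn^{-2s/(2s+D)}$ for uniform inputs and Gaussian noise [20]. Part (d) shows that Theorem 1 is also optimal among all annealing protocols specified by $O(N^2)$ parameters of $O(\log N)$ bits.

Two separations follow. A dictionary with logarithmic precision needs $\Omega(N^2)$ qubits to match the worst-case error of Theorem 1. An Ising model without a transverse field needs $\Omega(N^{3/2}/\sqrt{\log N})$ spins to match Theorem 2, whatever its precision.

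Part (b) allows the dictionary to be chosen for prediction. When it is chosen for reconstruction, as in [1], the outcome is worse.

**Theorem 4.** Let $z=(x,y)\in\mathbb R^{D+1}$ be centered, with finite second moments and $\sigma(y)>0$. Suppose that $(x,0)$ lies in the support of $z$ for almost every $x$. Let $\lambda_N\ge0$ be arbitrary, and let the dictionaries $\phi_N$ minimize $\mathbb E\,V_\phi(z)$ up to $o(1)$. Then the inpainting prediction $\hat y_N(x)$ tends to 0 in mean square, and $Q\to1$.

The support condition holds, for example, when $y$ contains independent Gaussian noise of any positive variance.

*Proof.* A sum of $k$ columns has norm at most $k$. Hence

$$V_\phi(z)\ge V_*(z):=\min_{k\in\mathbb Z_{\ge0},\ \|v\|\le k}\Big[\tfrac12\|z-v\|^2+\lambda_Nk\Big].$$

Put $\Delta_\phi=V_\phi-V_*$. Taking $a=0$ shows that $0\le\Delta_\phi(z)\le\|z\|^2/2$.

First consider dictionaries whose columns are the first $N$ terms of a sequence dense in the unit ball. In $V_*$ we may take $k\le\lceil\|z\|\rceil$, and $v$ equal to the projection $\pi_k$ of $z$ onto the ball of radius $k$. Each of these finitely many points is approximated arbitrarily well by a sum of $k$ distinct columns. So $\Delta_\phi(z)\to0$, uniformly in $\lambda_N$. Dominated convergence and the near-optimality of $\phi_N$ then give $\mathbb E\,\Delta_{\phi_N}(z)\to0$.

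An optimal residual has norm at most $\|z\|$. Both $V_\phi$ and $V_*$ therefore satisfy

$$V(z')\le V(z)+\|z\|\,\|z'-z\|+\tfrac12\|z'-z\|^2 .$$

Thus the nonnegative functions $\Delta_{\phi_N}$ are equicontinuous on bounded sets. Since their means tend to zero, they tend to zero at every point of the support.

Now take $z=(x,0)$. Let $a$ be a minimizer, with $k$ ones and reconstruction $v=\phi_Na$. Projection onto a convex set gives

$$\|z-v\|^2\ge\|z-\pi_k\|^2+\|v-\pi_k\|^2 .$$

The last component of $\pi_k$ is zero, so

$$\hat y_N(x)^2\le\|v-\pi_k\|^2\le2\Delta_{\phi_N}(x,0)\le\|x\|^2 .$$

Dominated convergence completes the proof. $\square$

In other words, a large and well-trained dictionary reconstructs the initial guess together with the input. This does not contradict the measurements of [1], which used at most 64 columns and finite training. It does rule out their extrapolated limit for optimally trained dictionaries on data satisfying the support condition.

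### 3.3 Application to lattice QCD

In lattice QCD, $x$ collects inexpensive observables and $y$ is an expensive one. The variance of the bias correction in [2,21] is proportional to $Q^2$. Let $Q_*=\sigma(\varepsilon)/\sigma(y)$ be the smallest value that any predictor can attain. Then

$$Q^2\le Q_*^2+\|F-f\|_P^2/\sigma(y)^2 .$$

If the inputs are mapped into the unit cube and $f\in\mathcal H^s$, Theorems 1 and 2 drive $Q$ to $Q_*$ at the stated rates. They require no assumption on the correlations between the inputs. The readout contains a free constant, so Theorem 3 also bounds the variance of $F-f$. It therefore excludes an exponential approach to $Q_*$ that holds uniformly over $\mathcal H^s$.

Exponential decay is possible for special data. If $(x,y)$ is jointly Gaussian, then $f$ is affine. The energy $\big(w_0+\delta\sum_i2^ia_i-f(x)\big)^2$ then has the form (1), and its ground state rounds $f(x)$ to a grid of $2^N$ points. For the same data, provided the covariance is nonsingular, Theorem 4 gives $Q\to1$ for inpainting.

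On Chimera hardware, $N$ fully connected logical qubits can be embedded in $O(N^2)$ physical qubits without changing the ground state [22]. With $N_p$ physical qubits, the qubit term in Theorem 1 becomes $(N_p\log N_p)^{-2s/D}$. Theorem 3(a) with $N_c=O(N_p)$ shows that no Ising model on a bounded-degree graph has a better rate. The gap bound, however, is proved only for the logical graph.

## 4 Conclusion

We have given a regression algorithm for quantum annealers that converges to the best possible prediction, with optimal rates in both the number of qubits and the number of samples. The optimal root-mean-square error is of order $(N^2\log N)^{-s/D}$ for Ising ground states and $N^{-3s/D}$ for transverse-field ground states. Inpainting with an optimally trained dictionary instead converges to its initial guess.

These results are asymptotic, and their constants grow rapidly with $D$. We have run no experiments and make no numerical claim for the 20-variable, 64-qubit problem of [1]. The precision required by Theorem 1 is logarithmic in $N$ but exceeds that of present devices. Theorem 2 requires $O(N)$-bit coefficients and comes with no bound on the annealing time. Both ground states can be computed classically in polynomial time, so the gains are in accuracy per qubit and do not imply a quantum speedup.
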